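\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{Short proofs of the Duval--Kappus risk bounds\\ for deconvolution and decompounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duval and Kappus established three bounds on the $\mathrm L^2$-risk of Fourier density estimators: an oracle inequality for deconvolution, and a risk bound and an oracle inequality for decompounding at a general sampling rate $\Delta$. We give short, self-contained proofs of all three, for the same estimators and with the same exponents in the remainders. Both oracle inequalities come from one deterministic inequality, applied at a single frequency. The distinguished logarithm is controlled by one level-crossing inequality, without discretization or empirical process theory. The fourth moment assumed in the adaptive decompounding theorem turns out to be unnecessary.
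\end{abstract}

\section{Introduction}

\subsection{Motivation}

Duval and Kappus \cite{DK}, building on their work on grouped data \cite{DKgroup}, threshold an estimated characteristic function at its noise level and cut it off at the last frequency where it meets the threshold. They show that the resulting density estimator achieves the bias-variance compromise up to a logarithm. Their paper contains three theorems, numbered 2.1, 3.1 and 3.2 in the arXiv version, to which we refer throughout. We prove all three below, under the same numbers.

In \cite{DK} each oracle inequality is obtained by comparing the random cutoff with a deterministic one, and by bounding separately an excess of bias and an excess of variance. Ammous, Dedecker and Duval \cite{ADD} later rewrote the estimator with a fixed cutoff, so that thresholding alone produces adaptivity. This point of view, which we adopt, is theirs; it is also used by Duval, Jalal and Mariucci \cite{DJM}. These two papers treat direct observations, the first noting that deconvolution can be handled similarly. Their remainders have the exponent $\kappa^2/4$ where \cite{DK} states $\kappa^2/2$, and they involve no logarithm of an empirical characteristic function.

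This logarithm is the difficult part of decompounding (see e.g.\ van Es et al.\ \cite{EGS}). Its value at $u$ depends on the whole path between $0$ and $u$, so a uniform deviation bound is needed. Such bounds are usually derived from bracketing entropy (Neumann and Rei\ss\ \cite{NR}) or from Talagrand's inequality (Coca \cite{Coca}). The argument of \cite{DK} uses a grid, a deviation bound for a random Lipschitz constant, a union bound and an auxiliary critical frequency, with six parameters to tune. We replace all of this by the single inequality \eqref{eq:cross}.

The tools are classical. Comparing a thresholded estimator with an oracle one coordinate at a time goes back to Donoho and Johnstone \cite{DJ}. The Gaussian integration in Lemma \ref{lem:tail} is the one used by Hsu, Kakade and Zhang \cite{HKZ}. Inequality \eqref{eq:cross} is an elementary form of Rice's method of level crossings (see \cite{CL}). The local bound on the logarithm in Lemma \ref{lem:log} is essentially that of \cite{DKgroup,DK}. Our contribution is the way they are combined. No result of \cite{DK} is used.

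The rest of this section outlines the method. Sections \ref{sec:D} and \ref{sec:P} state the results for deconvolution and decompounding, Section \ref{sec:rem} discusses the assumptions, and Section \ref{sec:proof} contains the proofs.

\subsection{Methodology}

\paragraph{Notations.}
We write $\phi_Z(u)=\E[e^{iuZ}]$, and $\|\cdot\|$ for the norm of $\mathrm L^2(\R)$. The target is a density $f\in\mathrm L^2(\R)$ with characteristic function $\phi$, and $f_m$ is the function with Fourier transform $\phi\one_{[-m,m]}$. Hard thresholding at level $\tau$ is the map $H_\tau(w)=w\one_{\{|w|\ge\tau\}}$, $w\in\C$.

\paragraph{Statistical setting.}
In both models we observe i.i.d.\ copies $Y_1,\dots,Y_n$ of a real variable $Y$. Put
\begin{equation}\label{eq:h}
\hat\phi_{Y,n}(u)=\frac1n\sum_{j=1}^ne^{iuY_j},\qquad h=\hat\phi_{Y,n}-\phi_Y,\qquad\text{so that}\quad \E|h(u)|^2=\frac{1-|\phi_Y(u)|^2}{n}.
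\end{equation}
Every estimator below has the form $g_m(x)=\frac1{2\pi}\int_{-m}^me^{-iux}\psi(u)\d u$, where $\psi$ estimates $\phi$ and $\psi(-u)=\overline{\psi(u)}$. By Plancherel's formula,
\begin{equation}\label{eq:planch}
\|g_m-f\|^2=\|f-f_m\|^2+\frac1{2\pi}\int_{-m}^m|\psi-\phi|^2,\qquad \|f-f_m\|^2=\frac1{2\pi}\int_{|u|>m}|\phi|^2.
\end{equation}

\paragraph{Outline of the argument.}
At each frequency, the error of a thresholded estimator is bounded both by the noise level and by the signal, outside an event of small probability. Integrating the first bound over $|u|\le m$ and the second over $|u|>m$ gives an oracle inequality. The random cutoff only removes frequencies that have already been set to zero. For decompounding, it remains to see that the empirical characteristic function follows the right branch of the logarithm. To leave that branch, the path $h$ has to travel a fixed distance through a region that it rarely visits, and the expected length travelled there is bounded by the Cauchy--Schwarz inequality.

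\section{Deconvolution}\label{sec:D}

\subsection{Statistical setting}

Let $Y_j=X_j+\eps_j$, where the $X_j$ are i.i.d.\ with density $f$. The errors $\eps_j$ are i.i.d.\ and independent of the $X_j$, and their characteristic function $\phi_\eps$ is known and has no zero. Fix $\kappa>0$ and $\alpha\in(0,1]$, and set
\[
\tau=\frac{1+\kappa\sqrt{\log n}}{\sqrt n},\qquad M=n^\alpha .
\]
Let $\Pi(w)=w/\max\{1,|w|\}$ be the projection onto the closed unit disc. The estimator of \cite{DK} is $\tilde f_{\hat m_n}$, where
\begin{gather*}
\tilde\phi_{X,n}=\Pi\Big(\frac{H_\tau(\hat\phi_{Y,n})}{\phi_\eps}\Big),\qquad
\tilde f_m(x)=\frac1{2\pi}\int_{-m}^me^{-iux}\tilde\phi_{X,n}(u)\d u,\\
\hat m_n=\sup\{m>0:\ |\hat\phi_{Y,n}(m)|=\tau\}\wedge M .
\end{gather*}
We write a supremum, where \cite{DK} writes a maximum, because the set may be unbounded. If it is empty, $\hat m_n$ may be given any value in $[0,M]$. The same conventions apply in Section \ref{sec:P}.

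\subsection{Adaptive risk bound}

\begin{theorem}\label{thm:AD}
For all $n\ge1$, $\kappa>0$ and $\alpha\in(0,1]$,
\[
\E\|\tilde f_{\hat m_n}-f\|^2\le(2+\kappa)^2\inf_{m\in[0,n^\alpha]}\Big\{\int_{|u|>m}|\phi(u)|^2\d u+\frac{\log n}{n}\int_{-m}^m\frac{\d u}{|\phi_\eps(u)|^2}\Big\}+6\,n^{\alpha-\kappa^2/2}.
\]
\end{theorem}

This is Theorem 2.1 of \cite{DK}, with the explicit constants $C_1=(2+\kappa)^2$ and $C_2=6$.

\section{Decompounding}\label{sec:P}

\subsection{Statistical setting}

Let $Y_1,\dots,Y_n$ be consecutive increments, over intervals of length $\Delta=\Delta_n>0$, of a compound Poisson process whose jumps $X_j$ have density $f$. As in \cite{DK}, the intensity is $1$. Put $T=n\Delta$ and $\sigma^2=\E[X_1^2]$, and write $\phi_\Delta$, $\hat\phi_{\Delta,n}$ for $\phi_Y$, $\hat\phi_{Y,n}$. Then
\[
\phi_\Delta=e^{\Delta(\phi-1)},\qquad \rho:=\inf_{u\in\R}|\phi_\Delta(u)|\ge e^{-2\Delta}.
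\]
The estimator of \cite{DK} is built on the distinguished logarithm $\Log\hat\phi_{\Delta,n}(u)=\int_0^u\hat\phi_{\Delta,n}'/\hat\phi_{\Delta,n}$:
\[
\hat\phi_n=1+\frac{\Log\hat\phi_{\Delta,n}}{\Delta},\qquad
\tilde\phi_n=\hat\phi_n\one_{\{|\hat\phi_n|\le4\}},\qquad
\hat f_{m,\Delta}(x)=\frac1{2\pi}\int_{-m}^me^{-iux}\tilde\phi_n(u)\d u .
\]
We set $\tilde\phi_n(u)=0$ when the logarithm is undefined, that is, when $\hat\phi_{\Delta,n}$ vanishes between $0$ and $u$.

The decompounding theorems of \cite{DK} are asymptotic: they assume $\Delta\le\frac14\log T$ and $T\to\infty$. We prove them under the finite-sample condition
\begin{equation}\label{eq:H}
\Delta\le\tfrac14\log T\qquad\text{and}\qquad n\rho^2\ge2560\log T ,
\end{equation}
\emph{which follows from those assumptions for all $n$ large enough}. Indeed, $\re\phi$ is continuous, tends to $0$ at infinity and never equals $-1$, because $X_1$ has a density. Hence $b:=1-\inf\re\phi<2$, and
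\[
n\rho^2=\frac{Te^{-2b\Delta}}{\Delta}\ge\frac{4\,T^{1-b/2}}{\log T}.
\]
If $\Delta\le\delta\log T$ with $\delta<1/4$, which is the case treated in the proof in \cite{DK}, then $n\rho^2\ge4T^{1-4\delta}/\log T$, and \eqref{eq:H} holds as soon as $T$ exceeds a number depending only on $\delta$. Section \ref{sec:rem} shows that at $\delta=1/4$ a dependence on $f$ cannot be avoided.

\subsection{Adaptive upper bound}

\subsubsection{Upper bound for a fixed cutoff}

\begin{theorem}\label{thm:P}
Assume $\sigma^2<\infty$ and \eqref{eq:H}. Then, for every $m\ge0$,
\[
\E\|\hat f_{m,\Delta}-f\|^2\le\|f-f_m\|^2+\frac2T\int_{-m}^m\frac{\d u}{|\phi_\Delta(u)|^2}+8\sigma^2\frac mT+8\frac{m^2}{T^2}.
\]
\end{theorem}

Theorem 3.1 of \cite{DK} is the same inequality with $50$ and $200$ as the last two constants.

\subsubsection{Adaptive choice of the cutoff}

Fix $\kappa>0$ and $\alpha\in(0,1]$. In this model, set
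\[
\tau=\frac{e^{2\Delta}+\kappa\sqrt{\log T}}{\sqrt T},\qquad M=T^\alpha,\qquad \overline\phi_n=H_\tau(\tilde\phi_n),
\]
and, following \cite{DK},
\[
\overline f_{m,\Delta}(x)=\frac1{2\pi}\int_{-m}^me^{-iux}\overline\phi_n(u)\d u,\qquad
\hat m_n=\sup\{m\ge0:\ |\overline\phi_n(m)|=\tau\}\wedge M .
\]

\begin{theorem}\label{thm:AP}
Assume $\sigma^2<\infty$ and \eqref{eq:H}. Then, for a universal constant $C$,
\begin{align*}
\E\|\overline f_{\hat m_n,\Delta}-f\|^2\le{}& C(1+\kappa^4)\inf_{m\in[0,T^\alpha]}\Big\{\|f-f_m\|^2+\frac{m\log T}{T}+\frac1T\int_{-m}^m\frac{\d u}{|\phi_\Delta(u)|^2}\Big\}\\
&+C\Big(\frac\sigma T+T^{\alpha-\kappa^2\Delta^2e^{-4\Delta}}\Big).
\end{align*}
\end{theorem}

This implies Theorem 3.2 of \cite{DK}, which assumes $\E[X_1^4]<\infty$, has a further term $m^2/T^2$ inside the infimum, and allows both constants to depend on the moments of $X_1$.

\section{Concluding remarks}\label{sec:rem}

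\paragraph{On the procedure.}
The proofs first bound the risk of the estimator with the deterministic cutoff $M$, and only then turn to $\hat m_n$. The two oracle inequalities therefore also hold with $M$ in place of $\hat m_n$, in the spirit of \cite{ADD}. For that version, the last step of each proof can be omitted.

\paragraph{On the condition \eqref{eq:H}.}
Under the sole condition $\Delta\le\frac14\log T$, the bound of Theorem \ref{thm:P} does not hold uniformly in $f$, however large $T$ is, even with the constants of \cite{DK}. The following example is not used elsewhere.

Let $\Delta$ be large, $n=\lceil e^{4\Delta}/\Delta\rceil$ and $m=e^\Delta$. Take $X_j=1+\eta U_j$ with $U_j$ uniform on $[0,1]$. Let $K_j$ be the number of jumps in the $j$-th increment and $Q(z)=n^{-1}\sum_jz^{K_j}$. As $\eta\to0$, the entire function $\hat\phi_{\Delta,n}(\zeta)$ tends to $Q(e^{i\zeta})$ locally uniformly. The event
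\[
B=\{Q(-1)<0<Q(0),\ \deg Q\le\Delta^2\}
\]
has probability tending to $1/2$ as $\Delta\to\infty$. Indeed, $Q(-1)$ is an average of $n$ i.i.d.\ signs with mean $e^{-2\Delta}=o(n^{-1/2})$, while $\PP(Q(0)=0)\le\exp(-ne^{-\Delta})$ and $\PP(\deg Q>\Delta^2)\le ne^{2\Delta-\Delta^2}$.

On $B$, the polynomial $Q$ has a root $-r\in(-1,0)$, so $Q(e^{i\zeta})$ vanishes at the points $(2k+1)\pi+i\log(1/r)$, $k\in\mathbb Z$. Choose $L$ such that $\re Q>0$ on $\{|z|\le e^{-L}\}$. Take $u\in[m/2,m]$ such that $Q$ has no root on the segment $[0,e^{iu}]$; this excludes finitely many $u$. For small $\eta$, Hurwitz's theorem gives at least $u/(2\pi)-1$ zeros of $\hat\phi_{\Delta,n}$ inside the rectangle $[0,u]\times[0,L]$. The argument of $\hat\phi_{\Delta,n}$ changes by $0$ along the left side and by less than $\pi$ along the top. It changes by at most $\pi\Delta^2+1$ along the right side, since each linear factor of $Q$ turns by less than $\pi$ along a segment. By the argument principle, either $\hat\phi_{\Delta,n}$ vanishes on $[0,u]$ or
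\[
\im\Log\hat\phi_{\Delta,n}(u)\ge u-\pi(\Delta^2+4)>4\Delta .
\]
In both cases $\tilde\phi_n(u)=0$, whereas $|\phi(u)|\to1$. Fatou's lemma gives
\[
\liminf_{\eta\to0}\E\|\hat f_{m,\Delta}-f_m\|^2\ge\frac{m\,\PP(B)}{2\pi}.
\]
On the other hand, as $\eta\to0$, the three terms following the bias in the bound tend to at most $2\int_{-m}^me^{-2\Delta(1+\cos u)}\d u+50m/T+200m^2/T^2$, which is $o(m)$ as $\Delta\to\infty$. The bound thus fails for large $\Delta$ and small $\eta$.

\section{Proofs}\label{sec:proof}

\subsection{Preliminaries}

\begin{lemma}\label{lem:thr}
Let $z,w\in\C$, $\xi\ge|w-z|$ and $0<a\le\tau$. Then $|H_\tau(w)-z|\le\tau+\xi$. If moreover $\xi\le\tau-a$, then
\[
|H_\tau(w)-z|^2\le|z|^2\big(1+\xi^2/a^2\big).
\]
\end{lemma}

\begin{proof}
The first bound follows from $|H_\tau(w)-w|\le\tau$. The second is clear if $|w|<\tau$. Otherwise $|z|\ge\tau-\xi\ge a$, and $|H_\tau(w)-z|\le\xi\le|z|\xi/a$.
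\end{proof}

\begin{lemma}\label{lem:tail}
For $u\in\R$, $x\ge0$ and $\lambda\in[0,1)$,
\[
\PP\big(\sqrt n\,|h(u)|\ge x\big)\le\frac{e^{-\lambda x^2/2}}{1-\lambda}.
\]
\end{lemma}

\begin{proof}
Hoeffding's lemma \cite{Hoe} states that $\E e^{W-\E W}\le e^{r^2/2}$ if $W$ takes values in $[-r,r]$. Viewing $S=\sqrt n\,h(u)$ as a vector of $\R^2$, we get $\E e^{\langle v,S\rangle}\le e^{|v|^2/2}$ for all $v\in\R^2$. Take $v=\sqrt\lambda\,\Gamma$, with $\Gamma$ an independent standard Gaussian vector, and integrate in $\Gamma$. This gives $\E e^{\lambda|S|^2/2}\le\E e^{\lambda|\Gamma|^2/2}=(1-\lambda)^{-1}$, and Markov's inequality concludes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:AD}}

If $n=1$, the loss is at most $\|f-f_1\|^2+4/\pi$ and the claim holds. Let $n\ge2$, and put $s=\kappa\sqrt{\log n}$ and $a=1/(2\sqrt n)$.

Fix $u$ and let $D=|\tilde\phi_{X,n}(u)-\phi(u)|\le2$. Since $\Pi$ is $1$-Lipschitz and fixes $\phi(u)$, we have $D\le|H_\tau(\hat\phi_{Y,n})-\phi_Y|/|\phi_\eps|$ at $u$. Lemma \ref{lem:thr}, with $\xi=|h(u)|$, yields
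\[
D^2\le\min\Big\{\frac{4\tau^2}{|\phi_\eps(u)|^2},\ |\phi(u)|^2\big(1+4n|h(u)|^2\big)\Big\}+4\cdot\one_{\{\sqrt n|h(u)|>s+1/2\}}.
\]
By Lemma \ref{lem:tail} with $\lambda=s/(s+\frac12)$, the last event has probability at most
\[
(1+2s)e^{-s/4}e^{-s^2/2}\le4n^{-\kappa^2/2}.
\]
As $n\E|h(u)|^2\le1$, it follows that
\[
\E D^2\le\min\Big\{\frac{4\tau^2}{|\phi_\eps(u)|^2},\ 5|\phi(u)|^2\Big\}+16\,n^{-\kappa^2/2}.
\]
For $m\in[0,M]$, use the first term of the minimum on $|u|\le m$ and the second on $m<|u|\le M$. By \eqref{eq:planch},
\[
\E\|\tilde f_M-f\|^2\le5\|f-f_m\|^2+\frac{2\tau^2}{\pi}\int_{-m}^m\frac{\d u}{|\phi_\eps(u)|^2}+\frac{16}{\pi}n^{\alpha-\kappa^2/2}.
\]
Since $\tau^2\le(2+\kappa)^2\log n/n$, this is the required bound for $\tilde f_M$.

Finally, $\tilde f_{\hat m_n}=\tilde f_M$ almost surely. The $Y_j$ have a density, so they are almost surely linearly independent over $\mathbb Q$. By Kronecker's theorem \cite[Theorem 444]{HW}, the points $(e^{iuY_j})_{j\le n}$, $u\ge M$, are then dense in the torus, so $|\hat\phi_{Y,n}(u_*)|<\tau$ for some $u_*\ge M$. If $v\in(0,M]$ and $|\hat\phi_{Y,n}(v)|\ge\tau$, then $|\hat\phi_{Y,n}|$ takes the value $\tau$ on $[v,u_*]$, whence $\hat m_n\ge v$. Thus $\tilde\phi_{X,n}$ vanishes on $(\hat m_n,M]$. \hfill$\Box$

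\subsection{Proof of Theorem \ref{thm:P}}

Define
\[
G_m=\Big\{\sup_{|u|\le m}|h(u)|\le\frac\rho4\Big\},\qquad \xi(u)=\frac{4|h(u)|}{3\Delta|\phi_\Delta(u)|}.
\]
From \eqref{eq:h} and $1-|\phi_\Delta|^2\le1-e^{-4\Delta}\le4\Delta$, we have
\begin{equation}\label{eq:var}
\E[\xi(u)^2]\le\frac{8}{T|\phi_\Delta(u)|^2}.
\end{equation}

\begin{lemma}\label{lem:log}
Assume $\sigma^2<\infty$ and \eqref{eq:H}, and let $m\ge0$. Then $\PP(G_m^c)\le\sigma mT^{-4}$. On $G_m$, the function $\hat\phi_n$ is well defined and continuous on $[-m,m]$, where it satisfies
\[
|\tilde\phi_n-\phi|\le|\hat\phi_n-\phi|\le\xi .
\]
\end{lemma}

\begin{proof}
The function $h$ is $C^1$, $|h|$ is even and $h(0)=0$. Outside $G_m$, the modulus $|h|$ must therefore climb from $\rho/8$ to $\rho/4$ within $[0,m]$, so that
\begin{equation}\label{eq:cross}
\one_{G_m^c}\le\frac8\rho\int_0^m|h'(u)|\,\one_{\{|h(u)|>\rho/8\}}\d u .
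\end{equation}
Now $\E|h'(u)|^2\le\E[Y^2]/n\le\sigma^2\Delta(1+\Delta)/n$, and Lemma \ref{lem:tail} with $\lambda=1/2$ gives $\PP(|h(u)|>\rho/8)\le2e^{-n\rho^2/256}$. By the Cauchy--Schwarz inequality,
\[
\PP(G_m^c)\le\sigma m\Big(\frac{128\Delta(1+\Delta)}{n\rho^2}\Big)^{1/2}e^{-n\rho^2/512}\le\sigma mT^{-4},
\]
because \eqref{eq:H} implies $128\Delta\le n\rho^2$, $1+\Delta\le T$ and $e^{-n\rho^2/512}\le T^{-5}$.

On $G_m$ we have $\hat\phi_{\Delta,n}=\phi_\Delta(1+g)$, where $g=h/\phi_\Delta$ satisfies $g(0)=0$ and $|g|\le1/4$ on $[-m,m]$. Hence, with $\log$ the principal branch,
\[
\Delta\big(\hat\phi_n(u)-\phi(u)\big)=\int_0^u\frac{g'}{1+g}=\log(1+g(u)),
\]
whose modulus is at most $|g(u)|/(1-|g(u)|)\le\frac43|g(u)|$. Lastly, truncation cannot increase the error: if $|\hat\phi_n|>4$, then $|\tilde\phi_n-\phi|\le1<|\hat\phi_n-\phi|$.
\end{proof}

We always have $|\tilde\phi_n-\phi|\le5$. Thus \eqref{eq:planch}, \eqref{eq:var} and Lemma \ref{lem:log} give
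\[
\E\|\hat f_{m,\Delta}-f\|^2\le\|f-f_m\|^2+\frac4{\pi T}\int_{-m}^m\frac{\d u}{|\phi_\Delta(u)|^2}+\frac{25m}\pi\,\PP(G_m^c).
\]
It remains to note that $\PP(G_m^c)\le\sigma^2/T+m/T^2$. This is trivial if $\sigma^2\ge T$, and otherwise $\sigma mT^{-4}\le m/T^2$, since $T>1$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:AP}}

Write $\tau=a+t$, with $a=e^{2\Delta}/\sqrt T\le1$ and $t=\kappa\sqrt{\log T/T}$. Put $c=\kappa\Delta e^{-2\Delta}$ and $G=G_{2T^2}$, so that $\PP(G^c)\le2\sigma T^{-2}$. The symbol $\lesssim$ hides universal constants only. Two estimates produce the exponent $c^2$ of the statement:
\begin{gather}
\PP(\xi(u)>t)\le4T^{-c^2}\quad\text{whenever }|\phi(u)|\le\tfrac1{10},\label{eq:dev}\\
a^2\le\kappa^4/T+3T^{-c^2}.\label{eq:a}
\end{gather}
For \eqref{eq:dev}, the inequality $e^y\ge ey$ gives $|\phi_\Delta(u)|^2\ge e^{-4\Delta}e^{9\Delta/5}\ge\frac{9e}5\Delta e^{-4\Delta}$. The event is therefore $\{\sqrt n|h(u)|>x\}$ with
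\[
x^2=\tfrac9{16}\kappa^2\Delta|\phi_\Delta(u)|^2\log T\ge\tfrac83c^2\log T,
\]
and Lemma \ref{lem:tail} applies with $\lambda=3/4$. Inequality \eqref{eq:a} is clear if $e^{2\Delta}\le\kappa^2$. Otherwise $c^2\le\Delta^2e^{-2\Delta}\le1$ and $4\Delta c^2\le4\Delta^3e^{-2\Delta}\le1$, so $a^2\le(a^2)^{c^2}=e^{4\Delta c^2}T^{-c^2}\le3T^{-c^2}$.

\paragraph{The cutoff $M$.}
Fix $|u|\le M$ and let $D=|\overline\phi_n(u)-\phi(u)|\le5$. On $G$, Lemmas \ref{lem:thr} and \ref{lem:log} give
\[
D\le\tau+\xi(u)\qquad\text{and}\qquad D^2\le|\phi(u)|^2\big(1+\xi(u)^2/a^2\big)+25\cdot\one_{\{\xi(u)>t\}}.
\]
By \eqref{eq:var}, $\E[\xi(u)^2]\le8a^2$. We use \eqref{eq:dev} if $|\phi(u)|\le1/10$, and the trivial bound $D\le50|\phi(u)|$ otherwise. This yields
\[
\E D^2\lesssim\min\Big\{\tau^2+\frac1{T|\phi_\Delta(u)|^2},\ |\phi(u)|^2\Big\}+T^{-c^2}+\sigma T^{-2}.
\]
Integrate as in the deconvolution case, using $\tau^2\le2a^2+2t^2$, \eqref{eq:a}, $|\phi_\Delta|\le1$ and $M\le T$. For every $m\in[0,M]$,
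\[
\E\|\overline f_{M,\Delta}-f\|^2\lesssim\|f-f_m\|^2+\frac{\kappa^2m\log T}T+\frac{1+\kappa^4}T\int_{-m}^m\frac{\d u}{|\phi_\Delta(u)|^2}+T^{\alpha-c^2}+\frac\sigma T .
\]
This is the required bound for $\overline f_{M,\Delta}$.

\paragraph{The cutoff $\hat m_n$.}
Suppose first that $|\phi|\ge1/(10\sqrt T)$ on $[M,M+MT]$. Then $\|f-f_M\|^2\ge M/(100\pi)$. The loss of $\overline f_{\hat m_n,\Delta}$ never exceeds $\|f-f_M\|^2+25M/\pi$, so it is $\lesssim\|f-f_m\|^2$ for all $m\le M$, and the theorem holds.

Otherwise, fix $u_*\in[M,M+MT]\subset[0,2T^2]$ with $|\phi(u_*)|<1/(10\sqrt T)\le\min\{a,\frac1{10}\}$. On the event $A=G\cap\{\xi(u_*)\le t\}$, the function $\hat\phi_n$ is continuous on $[0,u_*]$ and $|\hat\phi_n(u_*)|<\tau$. If $v\in[0,M]$ and $\overline\phi_n(v)\neq0$, then $\tau\le|\hat\phi_n(v)|\le4$. Hence $|\hat\phi_n|$, and with it $|\overline\phi_n|$, takes the value $\tau$ on $[v,u_*]$, so $\hat m_n\ge v$. Thus $\overline f_{\hat m_n,\Delta}=\overline f_{M,\Delta}$ on $A$. Outside $A$, replacing $M$ by $\hat m_n$ increases the loss by at most $M/\pi$, since $|\phi|\le1$. By \eqref{eq:dev}, the added risk is at most
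\[
M\,\PP(A^c)\le4T^{\alpha-c^2}+2\sigma/T,
\]
which completes the proof. \hfill$\Box$

\end{document}
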